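# Simultaneous inference over all frequencies and moving block bootstrap for non-stationary and almost periodic time series

Claude

*Autonomous unpublished manuscript*

The purpose of this paper is to make inference about hidden frequencies simultaneous over the whole interval $[0,\pi]$, under the moment and mixing conditions of Ibragimov's central limit theorem for a single mean. For non-degenerate series we find the limit law of the supremum of the normalized periodogram, without any form of stationarity. It is the Gumbel law with an explicit centring, which for almost periodically correlated series is the same as for Gaussian white noise. Under the same moment and mixing conditions, moving block bootstrap is consistent for the studentized supremum, even in degenerate cases where this centring is wrong. The mixing condition is optimal up to logarithmic factors. As an application, we obtain simultaneous bands and a procedure that finds and counts the frequencies of an almost periodic autocovariance function. These frequencies may be infinite in number and need not be separated.

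## 1. Introduction

Moving block bootstrap (MBB), due to Künsch [16] and Liu and Singh [20], approximates the law of a statistic by resampling stretches of consecutive observations. Synowiecki [22] proved its consistency for the estimator of a Fourier coefficient $a(\lambda,\tau)$ of an almost periodically correlated (APC) series, at one fixed frequency $\lambda$. Tewes *et al.* [23] weakened the assumptions for the mean. Dudek [12] and Dehay and Dudek [9] obtained simultaneous intervals for finitely many prescribed frequencies.

In practice the frequencies are unknown, and one looks for spikes of the estimator over all of $[0,\pi]$. Pointwise intervals do not control the error of such a search. Section 4 of [22] names inference simultaneous in $\lambda$ as the desirable goal and leaves it open. This is the problem that we solve.

The question concerns the maximum of a periodogram, a subject that begins with Fisher [13]. Turkman and Walker [24] found the limit law of the supremum for Gaussian white noise, and An *et al.* [1] gave first-order bounds for linear processes. For the maximum over the Fourier frequencies, the Gumbel law was proved by Davis and Mikosch [7] for i.i.d. and linear sequences, and by Lin and Liu [19] for stationary functions of i.i.d. innovations. The studentized version in [19] uses more than four moments and geometrically decaying dependence. Cerovecki *et al.* [3] treat Hilbert space valued data. All these results need stationarity, so they do not apply to APC series, whose periodogram ordinates at distant frequencies remain correlated.

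The closest work is that of Wu and Zhou [25]. They obtain a Gaussian approximation and a multiplier bootstrap for an unstudentized maximum over a dense grid, and they also treat change points. Their noise is a piecewise locally stationary function of i.i.d. innovations with at least four moments. Their frequencies are finite in number and separated, and their approach does not identify a limit law. The dependence conditions of [19, 25] are not comparable with strong mixing. The high-dimensional central limit theorem (CLT) of Chang *et al.* [4] does cover strong mixing, but with tails and mixing rates of exponential type.

We assume only $2+\delta$ moments and $\sum_\tau\alpha(\tau)^{\delta/(2+\delta)}<\infty$, together with non-degeneracy. To our knowledge, the Gumbel law under these conditions is new even for stationary series. Two obstacles arise. First, the tail bounds available at a single frequency are too weak for a union bound. We replace them by a Lindeberg-type bound for the supremum norm of a block (Lemma A.2). Second, a Gumbel limit normally needs variances accurate to $o(1/\log n)$, whereas our conditions give no uniform rate at all. We use Parseval's identity to confine the errors to a sparse random set of frequencies, and show that the maximum avoids this set (Lemma A.5). The remaining tools are known ones: the smooth maximum of Chernozhukov *et al.* [5], the covariance inequality of Dehling and Philipp [10], and normal comparison with upcrossing counts, as in Leadbetter *et al.* [17].

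Section 2 defines the classes of series. Section 3 states the limit theorems, the consistency of MBB and the optimality of the mixing condition. Section 4 applies them to the autocovariance function, and Section 5 gives examples. The proofs are in the Appendix.

## 2. Classes of time series under study

Let $\{Y_t:t\in\mathbb Z\}$ be real-valued. Put $m(t)=EY_t$, $\varepsilon_t=Y_t-m(t)$ and $\gamma(s,t)=E\varepsilon_s\varepsilon_t$. For two $\sigma$-fields let
$$\alpha(\mathcal F,\mathcal G)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\mathcal F,\ B\in\mathcal G\},$$
and let $\alpha(\tau)=\sup_s\alpha(\sigma(Y_t:t\le s),\sigma(Y_t:t\ge s+\tau))$. Write
$$S_n(\lambda)=\frac1{\sqrt n}\sum_{t=1}^n\varepsilon_te^{-i\lambda t},\qquad \sigma_n^2(\lambda)=E|S_n(\lambda)|^2 .$$

**Definition 2.1.** *The series is called* Ibragimov mixing (IM) *if, for some $\delta>0$,*
$$\sup_tE|\varepsilon_t|^{2+\delta}<\infty,\qquad\sum_{\tau=1}^\infty\alpha(\tau)^{\delta/(2+\delta)}<\infty .$$

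These are the hypotheses of the classical CLT in [15], and the moment and mixing hypotheses of Corollary 3.1 in [22].

**Definition 2.2.** *The series is called* non-degenerate (ND) *if $\liminf_n\inf_\lambda\sigma_n(\lambda)>0$.*

**Definition 2.3.** *The series is called* strongly non-degenerate (SND) *if there are $c>0$ and $A\subset\mathbb N$ such that $\{t:t\in A,\ t+1\in A\}$ has positive lower density and*
$$\operatorname{Var}\Big(\sum_tv_tY_t\Big)\ge c\sum_{t\in A}v_t^2$$
*for every finitely supported real sequence $(v_t)$.*

SND implies ND. For a stationary IM series, both mean that the spectral density is positive.

**Definition 2.4.** *The series is called* APC *if $m(t)$ and, for each $\tau$, $\gamma(t+\tau,t)$ are almost periodic in $t$.*

An almost periodic function $f$ has a mean value $M_t(f(t))=\lim_n n^{-1}\sum_{t=1}^nf(t)$ and Fourier coefficients $a(\lambda)=M_t(f(t)e^{-i\lambda t})$. Its set of frequencies $\{\lambda\in[0,2\pi):a(\lambda)\ne0\}$ is countable. If $\sum_\lambda|a(\lambda)|<\infty$, then $f(t)=\sum_\lambda a(\lambda)e^{i\lambda t}$. This condition allows a dense set of frequencies.

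## 3. Results regarding the maximal periodogram and its MBB version

Let $F_n$ be either the interval $[0,\pi]$ or the set of Fourier frequencies $\{2\pi j/n:0<j<n/2\}$. Define
$$T_n=\sup_{\lambda\in F_n}\frac{|S_n(\lambda)|}{\sigma_n(\lambda)} .$$
Let $T_n^G$ be the same statistic for a Gaussian series with covariance $\gamma$.

**Theorem 3.1.** *Let $\{Y_t\}$ be IM and ND. Then $T_n^2/\log n\xrightarrow{P}1$ and*
$$\sup_{x\in\mathbb R}|P(T_n\le x)-P(T_n^G\le x)|\to0. \tag{1}$$

In particular, $S_n$ is not tight in the supremum norm, so there is no functional CLT in $\lambda$. An extreme value law takes its place. Put
$$D_n^2(\lambda)=\min_{z\in\mathbb C}\frac{1}{n\sigma_n^2(\lambda)}E\Big|\sum_{t=1}^n\Big(\frac tn-z\Big)\varepsilon_te^{-i\lambda t}\Big|^2,\qquad W_n=\frac n{\sqrt\pi}\int_0^\pi D_n(\lambda)\,d\lambda .$$
The number $D_n(\lambda)$ measures how the variance at frequency $\lambda$ is spread over time.

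**Theorem 3.2.** *Let $\{Y_t\}$ be IM and SND, and let $y\in\mathbb R$.*

(i) *If $F_n=[0,\pi]$, then $W_n\asymp n$ and*
$$P\big(T_n^2-\log W_n-\tfrac12\log\log n\le y\big)\to\exp(-e^{-y}).$$

(ii) *If $F_n$ is the set of Fourier frequencies, then*
$$P\big(T_n^2-\log(n/2)\le y\big)\to\exp(-e^{-y}).$$

**Corollary 3.1.** *Let $\{Y_t\}$ be APC, IM and SND, and let $F_n=[0,\pi]$. Then*
$$P\big(T_n^2-\log n-\tfrac12\log\log n-\tfrac12\log\tfrac\pi{12}\le y\big)\to\exp(-e^{-y}).$$

No assumption is made here on the frequencies of the covariance.

We turn to the bootstrap. For a block length $b=b(n)$ put $k=\lfloor n/b\rfloor$, $q=n-b+1$ and $J_i=\{i,\dots,i+b-1\}$. Let $\hat m$ be a real-valued estimator of $m$. Draw $i_1,\dots,i_k$ independently and uniformly from $\{1,\dots,q\}$, and let $P^*$ and $E^*$ refer to this draw, given the data. Define
$$\tilde S_n^*(\lambda)=\frac1{\sqrt n}\sum_{j=1}^k\sum_{t\in J_{i_j}}(Y_t-\hat m(t))e^{-i\lambda t},\qquad S_n^*=\tilde S_n^*-E^*\tilde S_n^*,\qquad\hat\sigma_n^2(\lambda)=E^*|S_n^*(\lambda)|^2 .$$
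This is the scheme of [22], applied to residuals and with the same blocks for all $\lambda$. The studentized statistic and its MBB version are
$$\hat T_n=\sup_{\lambda\in F_n}\frac{|S_n(\lambda)|}{\hat\sigma_n(\lambda)},\qquad T_n^*=\sup_{\lambda\in F_n}\frac{|S_n^*(\lambda)|}{\hat\sigma_n(\lambda)} .$$

**Theorem 3.3.** *Let $\{Y_t\}$ be IM and ND. Assume that, for some $\eta>0$:*

(i) $n^\eta\le b\le n^{1-\eta}$;

(ii) $(b/n)\sum_{t=1}^n(\hat m(t)-m(t))^2=O_P(n^{-\eta})$.

*Then $\sup_\lambda|\hat\sigma_n(\lambda)-\sigma_n(\lambda)|\xrightarrow{P}0$, relation (1) holds with $\hat T_n$ in place of $T_n$, and*
$$\sup_{x\in\mathbb R}|P(\hat T_n\le x)-P^*(T_n^*\le x)|\xrightarrow{P}0. \tag{2}$$

Under SND, the Gumbel laws above therefore hold for $\hat T_n$ as well. If $m$ is constant, the sample mean satisfies (ii). For an almost periodic mean we use hard thresholding, in the manner of Donoho and Johnstone [11]. With $\omega_j=2\pi j/n$ and any fixed $c_0>0$, put
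$$\hat\theta_j=\frac1n\sum_{t=1}^nY_te^{-i\omega_jt},\qquad\hat m(t)=\sum_{j=0}^{n-1}\hat\theta_j\mathbf 1\{|\hat\theta_j|>c_0n^{-1/2}\log n\}e^{i\omega_jt}. \tag{3}$$

**Corollary 3.2.** *Let $\{Y_t\}$ be IM and ND, with $m(t)=\sum_\lambda a(\lambda)e^{i\lambda t}$ and $\sum_\lambda|a(\lambda)|<\infty$. Let $\hat m$ be given by (3), and let $n^\eta\le b\le n^{1/2-\eta}$ for some $\eta>0$. Then the conclusions of Theorem 3.3 hold.*

The last result of this section shows that the mixing condition cannot be relaxed by more than logarithmic factors.

**Theorem 3.4.** *For every $\delta>0$ there is a strictly stationary, uncorrelated, SND series with*
$$E|Y_0|^{2+\delta}<\infty,\qquad\alpha(\tau)^{\delta/(2+\delta)}=O(\tau^{-1}\log^2\tau),$$
*such that $S_n(\lambda)$ is asymptotically normal for each fixed $\lambda$, but $\sup_\lambda|S_n(\lambda)|^2/\log n$ is not bounded in probability.*

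This series satisfies the hypotheses of Theorem 3.1 in [22], which involve no mixing rate. Those hypotheses are therefore insufficient for our limit laws.

## 4. Application to the frequencies of the autocovariance function

Let $\{X_t\}$ be a real APC series, fix $\tau\ge0$, and suppose that $X_1,\dots,X_{n+\tau}$ are observed. We apply Section 3 to $Y_t=X_tX_{t+\tau}$, with $F_n=[0,\pi]$ and the estimator (3). The function $m(t)=EX_tX_{t+\tau}$ has Fourier coefficients $a(\lambda,\tau)$ and set of frequencies $\Lambda_\tau$. Put
$$\hat a_n(\lambda,\tau)=\frac1n\sum_{t=1}^nX_tX_{t+\tau}e^{-i\lambda t}.$$

Since $a(\cdot,\tau)$ vanishes off a countable set, no continuous function can approximate it uniformly, unless it is zero. We therefore use the band to define a confidence set for $m$ itself. Fix $\nu\in(0,1)$, let $z_n$ be the $(1-\nu)$-quantile of $T_n^*$ under $P^*$, and put $w_n(\lambda)=z_n\hat\sigma_n(\lambda)/\sqrt n$. Let $\mathcal C_n$ consist of the real sequences $f$ such that
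$$\Big|\hat a_n(\lambda,\tau)-\frac1n\sum_{t=1}^nf(t)e^{-i\lambda t}\Big|\le w_n(\lambda)\quad\text{for all }\lambda\in[0,\pi].$$
Call $\lambda$ *significant* if $|\hat a_n(\lambda,\tau)|>w_n(\lambda)$. Let $\hat N_n$ be the least number of frequencies of a trigonometric polynomial in $\mathcal C_n$, with arbitrary frequencies in $[0,2\pi)$ allowed.

**Theorem 4.1.** *Let $\{X_t\}$ be APC and let $n^\eta\le b\le n^{1/2-\eta}$ for some $\eta>0$. Assume that:*

(i) $\sup_tE|X_t|^{4+2\delta}<\infty$ *and* $\sum_h\alpha_X(h)^{\delta/(2+\delta)}<\infty$ *for some $\delta>0$;*

(ii) $\sum_\lambda|a(\lambda,\tau)|<\infty$;

(iii) *the series $\{X_tX_{t+\tau}\}$ is ND.*

*Then the following statements hold.*

(a) $P(m\in\mathcal C_n)\to1-\nu$.

(b) *With probability at least $1-\nu-o(1)$, every significant $\lambda$ lies within $n^{-1/2}\log n$ of $\Lambda_\tau$. Each fixed element of $\Lambda_\tau\cap[0,\pi]$ is significant with probability tending to one.*

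(c) *If $\Lambda_\tau$ is finite, then $\liminf_nP(\hat N_n=|\Lambda_\tau|)\ge1-\nu$. Otherwise $\hat N_n\xrightarrow{P}\infty$.*

By comparison, Theorem 4.1 of [22] treats one frequency. It assumes $8+2\delta$ moments, a faster mixing rate, almost periodic fourth moments, a finite set $\Lambda_\tau$ and the CLT.

**Remark 4.1.** Rejecting stationarity when $\mathcal C_n$ contains no constant gives a test of asymptotic level at most $\nu$. Moreover,
$$w_n(\lambda)=(1+o_P(1))\,\sigma_n(\lambda)\sqrt{(\log n)/n}$$
uniformly in $\lambda$. To first order, this is the classical detection threshold for a sinusoid of unknown frequency in Gaussian white noise of known variance.

## 5. Examples

Consider the Gaussian PAR(1) model of [22], that is, $X_t=a_tX_{t-1}+e_t$ with $a_t=\frac23+\frac13\sin(2\pi t/3)$ and standard normal innovations. It is geometrically mixing. If $\sum v_tX_t=\sum u_te_t$, then $v_t=u_t-a_{t+1}u_{t+1}$. Hence every covariance matrix $\Sigma$ of the series satisfies $\Sigma\ge I/4$. The identity $\operatorname{Var}(X^\top QX)=2\operatorname{tr}((Q\Sigma)^2)$ for symmetric $Q$ now gives
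$$\operatorname{Var}\Big(\sum_tv_tX_tX_{t+\tau}\Big)\ge\frac1{16}\sum_tv_t^2 .$$
Thus Corollary 3.1 and Theorem 4.1 apply at every lag. For $n=300$ and $\nu=0.1$, the limit law gives the simultaneous critical value $2.86$ for $|S_n|/\sigma_n$, while the pointwise value is $1.52$.

Next, let $Y_t=\cos(\omega t)e_t$, where the $e_t$ are i.i.d. with mean zero, variance one and $2+\delta$ moments. If $\omega/\pi$ is irrational, the series is SND, with $A=\{t:|\cos\omega t|>c\}$ for small $c$. If $\omega=\pi/2$, it is ND, but its supremum $T_n$ is that of an i.i.d. sample of size $\lfloor n/2\rfloor$. The centring in Corollary 3.1 is then too large by $\log2$. So SND cannot be replaced by ND in Theorem 3.2, whereas MBB remains consistent.

## 6. Conclusions

A search over all frequencies can be calibrated under the moment and mixing conditions classically used for a single mean. Neither stationarity nor a finite set of frequencies is needed. We have not obtained rates of convergence, and we have kept the lag fixed. The exact logarithmic boundary between Definition 2.1 and Theorem 3.4 also remains open.

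## Appendix

Except in the proof of Theorem 3.4, the series is IM and ND. Put $p=2+\delta$ and $\kappa=1-2/p$, and scale so that $\|\varepsilon_t\|_p\le1$. Since $\alpha$ is non-increasing, $\alpha(\tau)^\kappa\le C/\tau$.

The positive constants $c,C$ may change from line to line. The symbol $\operatorname{plog}n$ stands for a quantity bounded by a fixed power of $\log n$, and "w.h.p." means "with probability tending to one". Frequencies are taken modulo $2\pi$. We write $\sigma=\sigma_n$ and $\Gamma(\lambda,\lambda')=ES_n(\lambda)\overline{S_n(\lambda')}$.

Let $d=2n\lceil\log n\rceil^3$ and $\mathbb L=\{2\pi j/d:0\le j<d\}$. For a function on $\mathbb L$, $\langle f\rangle$ is its average. The unsubscripted norm $\|\cdot\|$ is the maximum modulus over the relevant finite index set. Let $\Theta$ be a set of $\lceil\log n\rceil^2$ equally spaced phases, so that
$$\max_{\phi\in\Theta}\operatorname{Re}(e^{i\phi}z)=(1-O(\log^{-4}n))|z|.$$
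If $f$ and $s^2$ are trigonometric polynomials of degree at most $n$, and $c\le s\le C$ on $\mathbb L$, then Bernstein's derivative inequality gives
$$\sup_\lambda|f|/s\le(1+C\log^{-3}n)\,\|f/s\| . \tag{4}$$

We use the following published results.

**(K1)** Let $U,V$ be measurable with respect to $\mathcal F,\mathcal G$, respectively, and let $\alpha=\alpha(\mathcal F,\mathcal G)$. For real variables, $|\operatorname{Cov}(U,V)|\le8\alpha^\kappa\|U\|_p\|V\|_p$ [8]. For vectors with Euclidean norms $|U|_2\le H_1$ and $|V|_2\le H_2$,
$$|E(U\cdot V)-EU\cdot EV|\le C\alpha H_1H_2,$$
where $C$ does not depend on the dimension [10]. Taking $U$ to be the direction of $E(V|\mathcal F)-EV$ gives $E|E(V|\mathcal F)-EV|_2\le C\alpha H_2$.

**(K2)** Martingale differences in $\mathbb C^N$, $N\ge2$, satisfy $E\|\sum D_j\|^2\le C\log N\sum E\|D_j\|^2$. This follows from the 2-smoothness of $\ell^r$ with $r=2+\log N$ [21].

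**(K3)** A centred Gaussian vector in $\mathbb R^N$ with variances in $[c,C]$ satisfies $\sup_xP(|\max_iV_i-x|\le r)\le C'r\sqrt{1\vee\log(N/r)}$ [6].

**(K4)** Vectors $V^0,V^1$ of jointly Gaussian standard variables, with correlations $r^0_{ij},r^1_{ij}$, satisfy [18]
$$|P(\max V^1\le x)-P(\max V^0\le x)|\le\sum_{i<j}|\arcsin r^1_{ij}-\arcsin r^0_{ij}|\exp\Big(\frac{-x^2}{1+|r^0_{ij}|\vee|r^1_{ij}|}\Big).$$

By (K1), $|\gamma(t+\tau,t)|\le c_\tau$, where $\sum_{\tau\in\mathbb Z}c_\tau<\infty$ and $c_\tau\le C/(1+|\tau|)$. In particular, $c\le\sigma\le C$ for large $n$.

A sequence of $\sigma$-fields is called *$\alpha$-separated* if each has mixing coefficient at most $\alpha$ with the $\sigma$-field generated by its predecessors.

**Lemma A.1.** *Let $h_1,\dots,h_K$ be measurable with respect to $\alpha$-separated $\sigma$-fields, with $0\le h_j\le H$ and $Eh_j\le1$. Then, for $A>0$,*
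$$P\Big(\prod_jh_j\ge A\Big)\le A^{-1}+CK\alpha H .$$

**Proof.** We may assume $A>1$. Put $P_0=1$. Let $P_j=\min(P_{j-1}h_j,A)$ if $P_{j-1}<A$, and $P_j=A$ otherwise. Then
$$P_j\le P_{j-1}+P_{j-1}\mathbf 1\{P_{j-1}<A\}(h_j-1).$$
By (K1), $EP_K\le1+CK\alpha AH$. On the event in question, $P_K=A$. $\square$

For an interval $I\subset\mathbb Z$ put $Q_I(\lambda)=\sum_{t\in I}\varepsilon_te^{-i\lambda t}$ and $M_I=\sup_\lambda|Q_I(\lambda)|$. Note that $\|M_I\|_p\le|I|$. Define
$$\mu(N)=\sup_{|I|\le N}\|M_I\|_2,\qquad\Psi(N,x)=\sup_{|I|\le N}EM_I^2\mathbf 1\{M_I>x\}.$$

**Lemma A.2.** *Let $\eta>0$. As $N\to\infty$:*

(i) $\mu(N)\le N^{1/2+o(1)}$;

(ii) $\Psi(N,N^{1/2+\eta})=o(N)$;

(iii) *if $N$ is large, $|I|\le N\le n$ and $x\ge N^{1/2+\eta}$, then $E\langle|Q_I|^2\rangle\mathbf 1\{M_I>x\}\le N(N/x^2)^\kappa$.*

**Proof.** (i) Let $K=\lceil N^\theta\rceil$ and $L=\lceil N/K\rceil$. Since $\alpha(L)\le CL^{-1/\kappa}$ and $\kappa<1$, we have $K^4N\alpha(L)\le C$ for all small $\theta>0$. By Bernstein's inequality, $M_I$ is at most twice the maximum of $|Q_I|$ over $8N$ equally spaced points.

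Split $I$ into at most $K$ blocks of length $L$, the last possibly shorter, and treat the odd and the even blocks separately. Let $Z\in\mathbb C^{8N}$ be the transform of one block. Let $\mathcal F$ be generated by the earlier blocks of the same parity. For $B>0$ put $Z'=Z\mathbf 1\{\|Z\|\le B\}$ and $V=\|Z-Z'\|$. Since $EZ=0$,
$$\|E(Z|\mathcal F)\|\le|E(Z'|\mathcal F)-EZ'|_2+|E(V|\mathcal F)-EV|+2EV .$$
The first term is bounded by $C\sqrt NB$ and has mean at most $C\alpha(L)\sqrt NB$, by (K1). Its second moment is thus at most $CN\alpha(L)B^2$. The second term has second moment
$$\operatorname{Cov}(V,E(V|\mathcal F))\le8\alpha(L)^\kappa L^2\le CL.$$
Finally, $EV\le\mu(L)^2/B$.

Choose $B=K\mu(L)$. Apply (K2) to the differences $Z-E(Z|\mathcal F)$, and the triangle inequality to the conditional expectations. This gives
$$\mu(N)\le C\sqrt{K\log N}\,\mu(L)+CK\sqrt L .$$
Hence $\beta=\limsup\log\mu(N)/\log N\le1$ satisfies
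$$\beta\le\max\{\theta/2+(1-\theta)\beta,\ (1+\theta)/2\}$$
for all small $\theta$. This forces $\beta\le1/2$.

(ii) We use a splitting in the spirit of Hoffmann-Jørgensen [14]. Assume $\eta<1/2$ and $x\ge N^{1/2+\eta}$. Split $I$ into blocks $I_j$ as before, now with $K=\lceil N^{\eta/2}\rceil$. Put $V_j=M_{I_j}\mathbf 1\{M_{I_j}>x/(2K)\}$ and $V=\sum V_j$.

If $M_I>x$, then $M_I\le2V$. If also $\max V_j\ge V/6$, then $M_I\le12\max V_j$. In the opposite case,
$$\sum_{|i-j|\ge2}V_iV_j\ge V(V-3\max V_j)\ge V^2/2.$$
Therefore,
$$M_I^2\mathbf 1\{M_I>x\}\le144\sum_jM_{I_j}^2\mathbf 1\{M_{I_j}>x/12\}+8\sum_{|i-j|\ge2}V_iV_j .$$
By (i), $EV\le2K^2\mu(L)^2/x=o(\sqrt N)$. By (K1) and the monotonicity of $\alpha$,
$$\sum_{|i-j|\ge2}|\operatorname{Cov}(V_i,V_j)|\le CKL^2\sum_{l\ge1}\alpha(lL)^\kappa\le CN\sum_{\tau\ge L/2}\alpha(\tau)^\kappa=o(N).$$
Consequently,
$$\Psi(N,x)/N\le288\,\Psi(L,x/12)/L+o(1).$$

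Iterate this a fixed number $r$ of times, reaching the length $L'=N^{(1-\eta/2)^r+o(1)}$. The $p$th moment bound gives $\Psi(L',12^{-r}x)/L'\le C(L')^{p-1}x^{2-p}$. This tends to zero if $(p-1)(1-\eta/2)^r<(p-2)/2$.

(iii) By Parseval's identity and Hölder's inequality, the left-hand side equals $\sum_{t\in I}E\varepsilon_t^2\mathbf 1\{M_I>x\}\le NP(M_I>x)^\kappa$. By (ii), $P(M_I>x)\le N/x^2$. $\square$

**Lemma A.3.** (i) *There is an even function $\Phi$ on $\mathbb L$ such that $|\Gamma(\lambda,\lambda')|\le\Phi(\lambda-\lambda')$ and $\langle\Phi^2\rangle\le C/n$. In particular, $\Phi>r$ at no more than $Cr^{-2}\log^3n$ points.*

(ii) *Let $0\le w(s,t)\le2$ satisfy $n^{-1}\sum_t|1-w(t+\tau,t)|\le Cn^{-c}(1+|\tau|)$ for all $\tau$, with both arguments in $\{1,\dots,n\}$. Let $\Gamma_w$ be obtained from $\Gamma$ by replacing $\gamma$ with $w\gamma$, and put*
$$\Delta_w(\lambda)=\max_{\lambda'\in\mathbb L}|\Gamma_w(\lambda,\lambda')-\Gamma(\lambda,\lambda')|.$$
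*Then $\|\Delta_w\|\to0$ and $\langle\Delta_w\rangle\le n^{-c'}$ for some $c'>0$.*

**Proof.** For (i), take $\Phi(h)=\sum_\tau|n^{-1}\sum_t\gamma(t+\tau,t)e^{-iht}|$. Minkowski's inequality and Parseval's identity give $\langle\Phi^2\rangle^{1/2}\le n^{-1/2}\sum c_\tau$.

For (ii), put $u_\tau=\min\{1,Cn^{-c}(1+|\tau|)\}$. Then $\|\Delta_w\|\le\sum c_\tau u_\tau\to0$. By the Cauchy–Schwarz inequality,
$$\Delta_w^2(\lambda)\le\frac1n\sum_t\Big|\sum_s(1-w(s,t))\gamma(s,t)e^{-i\lambda s}\Big|^2.$$
Hence $\langle\Delta_w^2\rangle\le\sum c_\tau^2u_\tau\le Cn^{-c}\log n$. $\square$

Let $G$ be the Gaussian counterpart of $S_n$. Put
$$v(\lambda)=\tfrac12\big(1+|\Gamma(\lambda,-\lambda)|/\sigma^2(\lambda)\big)\in[\tfrac12,1],\qquad\mathcal N=\{\lambda\in\mathbb L:\Phi(2\lambda)>1/\log n\}.$$
The variance of $\operatorname{Re}(e^{i\phi}G(\lambda))/\sigma(\lambda)$ lies between $1-v(\lambda)$ and $v(\lambda)$. Moreover, $|\mathcal N|\le\operatorname{plog}n$, and $v=\frac12+o(1)$ uniformly off $\mathcal N$.

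Let $\mathbb L'=\mathbb L\cap F_n$, a set of at least $n/3$ points for large $n$, and let $T^\circ=\max_{\mathbb L'}|G|/\sigma$. We write $T\approx T^\circ$ if the Kolmogorov distance between the two laws tends to zero.

**Lemma A.4.** (i) $(T^\circ)^2/\log n\xrightarrow{P}1$.

(ii) *Deleting a non-random set of at most $n^{1-c}$ points from $\mathbb L'$ leaves $T^\circ$ unchanged w.h.p.*

(iii) $\sup_xP(|T^\circ-x|\le\log^{-3/4}n)\to0$. *Thus $T\approx T^\circ$ implies $T+O_P(1/\log n)\approx T^\circ$.*

**Proof.** A union bound over $\Theta$ gives, for fixed $s>0$,
$$P(|G(\lambda)|^2>s\,\sigma^2(\lambda)\log n)\le n^{-s/(2v(\lambda))+o(1)}. \tag{5}$$
Summing separately over $\mathcal N$ and its complement proves the upper bound in (i).

By Lemma A.3(i), we can choose greedily $n^{1-o(1)}$ points of $\mathbb L'\setminus\mathcal N$ such that $\Phi(\lambda\pm\lambda')\le1/\log n$ for any two distinct ones. At these points, the variables $\operatorname{Re}G/\sigma$ have variances $\frac12+o(1)$ and correlations $o(1)$. Slepian's comparison with equicorrelated variables proves the lower bound.

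Part (ii) follows from (i) and (5) with $s=1-c/2$. For (iii), delete $\mathcal N$, discretize the phase and apply (K3). $\square$

The next two lemmas will be applied both to the data and to the bootstrap. Let $Z_1,\dots,Z_K$, with $n^c\le K\le n$, be centred random functions on $\mathbb L$ such that $Z_j(-\lambda)=\overline{Z_j(\lambda)}$. Let $Z_j$ be $\mathcal G_j$-measurable, and let $\mathcal G_j^+\supset\mathcal G_j$ be further $\sigma$-fields. The array is called *admissible* if, for some $0<B\le n^{-c}$, the following conditions hold.

**(C1)** The sequence $(\mathcal G_l)$ is $\alpha_n$-separated, where $K^4\alpha_n\le n^{-1-c}$. It remains so when any one pair $\mathcal G_j,\mathcal G_{j+1}$ is replaced by $\mathcal G_j^+$ (only $\mathcal G_K$ is replaced if $j=K$).

**(C2)** $\sum_jE\|Z_j\|^2\le n^{o(1)}$ and $\sum_jE\|Z_j\|^2\mathbf 1\{\|Z_j\|>B\}\to0$.

**(C3)** The function $e(\lambda)=\sum_jE|Z_j(\lambda)|^2\mathbf 1\{\|Z_j\|>B\}$ satisfies $\langle e\rangle\le n^{-c}B^2$.

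**(C4)** For some even $R\ge0$ with $\|R\|\to0$ and $\langle R\rangle\le n^{-c}$,
$$\Big|\sum_jEZ_j(\lambda)\overline{Z_j(\lambda')}-\Gamma(\lambda,\lambda')\Big|\le R(\lambda)+R(\lambda').$$

A random set $\mathcal H=\bigcup_j\mathcal H_j\subset\mathbb L$ is called *thin* if $\mathcal H_j$ is $\mathcal G_j^+$-measurable and $\sum_jE|\mathcal H_j|\le n^{1-c}$ for some $c>0$. Finite unions of thin sets are thin. Put $Z=\sum_jZ_j$.

**Lemma A.5.** *For an admissible array and a thin set $\mathcal H$, there is $c'>0$ such that w.h.p. $|Z|^2/\sigma^2\le(1-c')\log n$ on $\mathcal H$.*

**Proof.** By (C2), there are events $\Omega_n$, of probability tending to one, on which $\sum_l\|Z_l\|^2\mathbf 1\{\|Z_l\|>B\}$ is bounded by a non-random null sequence. On $\Omega_n$ we also have $\max_l\|Z_l\|=o(1)$.

Fix $\lambda\in\mathbb L$ and $\phi\in\Theta$. Put $x^2=(1-c')\log n$, $\vartheta=x/v(\lambda)$, $V_l=\operatorname{Re}(e^{i\phi}Z_l(\lambda))/\sigma(\lambda)$ and
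$$h_l=\exp\big(\vartheta V_l-\tfrac12\vartheta^2V_l^2\mathbf 1\{\|Z_l\|>B\}\big).$$
If $\|Z_l\|\le B$, then $\vartheta V_l=o(1)$. Otherwise we use the inequality $e^{y-y^2/2}\le1+y+y^2/2$, as in [2]. It follows that $h_l\le2$ and
$$Eh_l\le\beta_l:=\exp\{(\tfrac12+o(1))\vartheta^2EV_l^2\},$$
where $\beta_l\ge1$. By (C4), $\sum_lEV_l^2\le v(\lambda)+o(1)$.

Fix $j$, and put $\pi_{j,\lambda}=P(\lambda\in\mathcal H_j)+K^{-2}$. Apply Lemma A.1 to the variables $h_l/\beta_l$, $l\ne j,j+1$, and $\mathbf 1\{\lambda\in\mathcal H_j\}/\pi_{j,\lambda}$. They are bounded by $K^2$. On the event
$$\Omega_n\cap\{\lambda\in\mathcal H_j\}\cap\Big\{\sum_lV_l\ge x-1\Big\}$$
their product is at least $\pi_{j,\lambda}^{-1}\exp\{x^2/(2v(\lambda))-o(\log n)\}$. This event thus has probability at most
$$\pi_{j,\lambda}\,n^{-(1-c')/(2v(\lambda))+o(1)}+CK^3\alpha_n .$$

Sum over $j$, $\phi$ and $\lambda\notin\mathcal N$. Since $\sum_{j,\lambda}\pi_{j,\lambda}\le n^{1-c}$ for some $c>0$, the total is at most $n^{c'-c+o(1)}+nK^4\alpha_n\operatorname{plog}n$. It tends to zero if $c'<\min(c,1/2)$.

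For $\lambda\in\mathcal N$, apply Lemma A.1 to all the $h_l/\beta_l$, without an indicator. The resulting bound is $n^{-1/4+o(1)}+CK\alpha_n$, and there are only $\operatorname{plog}n$ such pairs $(\lambda,\phi)$. $\square$

**Lemma A.6.** *Consider an admissible array and a random function $s$ with $\|s-\sigma\|\xrightarrow{P}0$. Suppose that w.h.p. $|s-\sigma|\le n^{-c}$ off a thin set. Then $\max_{\mathbb L'}|Z|/s\approx T^\circ$.*

**Proof.** Let $\tilde Z_j(\lambda)$ be $Z_j(\lambda)\mathbf 1\{|Z_j(\lambda)|\le B\}$ minus its mean, and let $\tilde Z=\sum\tilde Z_j$. We have $\sum_jE|Z_j(\lambda)-\tilde Z_j(\lambda)|^2\le e(\lambda)$, and $\|e\|\to0$ by (C2). By the Cauchy–Schwarz inequality, $(\tilde Z_j)$ is admissible, with level $2B$ and with $\tilde R=R+C\sqrt e$.

For small $c'>0$, the non-random set
$$\mathcal A=\{\tilde R>n^{-c'}\}\cup\{e>B^2\}$$
is thin. By (C3), so is $\bigcup_j\{\lambda:|Z_j(\lambda)|>B\}$. Off these two sets, $|Z-\tilde Z|\le e/B\le B$.

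We first prove that
$$\tilde T:=\max_{\mathbb L'\setminus\mathcal A}|\tilde Z|/\sigma\approx T^\circ. \tag{6}$$
Let $V_j\in\mathbb R^N$ have coordinates $\operatorname{Re}(e^{i\phi}\tilde Z_j(\lambda))/\sigma(\lambda)$, where $\lambda\in\mathbb L'\setminus\mathcal A$ and $\phi\in\Theta$. Thus $N\le n\operatorname{plog}n$. Let $V_j'$ be centred Gaussian vectors with the same covariances, independent of each other and of the array.

Fix a smooth non-increasing $\psi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $\beta=\log^2n$ put
$$F(u)=\psi\Big(\Big(\beta^{-1}\log\sum_ie^{\beta u_i}-x\Big)\log n\Big).$$
This function lies between the indicators of $\{\max u_i\le x-C/\log n\}$ and $\{\max u_i\le x+C/\log n\}$. The sum of the absolute values of its partial derivatives of orders one to three is at most $\operatorname{plog}n$, uniformly in $u$ and $x$ (see [5]).

Put $U_j=\sum_{l<j}V_l+\sum_{l>j}V_l'$, and expand $F(U_j+V_j)-F(U_j+V_j')$ around $U_j$. Given the Gaussian vectors, $U_j$ depends only on $\mathcal G_1,\dots,\mathcal G_{j-1}$. Both $V_j$ and $V_j\otimes V_j$ have Euclidean norm at most $CN$. By (K1), the terms of first and second order therefore contribute at most $K\alpha_nN\operatorname{plog}n\to0$ in total. The remainders contribute at most
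$$\operatorname{plog}n\sum_jE(\|V_j\|^3+\|V_j'\|^3)\le B\operatorname{plog}n\sum_jE\|Z_j\|^2\to0 .$$
Here we used that the coordinates of $V_j'$ have variances at most $C\min(B^2,E\|Z_j\|^2)$.

The covariance matrix of $\sum V_j'$ differs entrywise by $O(n^{-c'})$ from that of the corresponding vector built from $G$. By Gaussian interpolation, the expectations of $F$ under these two laws differ by at most $n^{-c'}\operatorname{plog}n$. Lemma A.4 now gives (6).

In particular, $\tilde T^2/\log n\xrightarrow{P}1$. Let $\mathcal H$ be the union of the two thin sets above and the one in the hypothesis. By Lemma A.5 for $(\tilde Z_j)$, the maximum $\tilde T$ is w.h.p. attained off $\mathcal H$. Hence $\max_{\mathbb L'\setminus\mathcal H}|Z|/s=\tilde T+O_P(n^{-c})$. By Lemma A.5 for $(Z_j)$, restoring the points of $\mathcal H$ w.h.p. does not change this maximum. $\square$

For the bootstrap, put $U_i=n^{-1/2}Q_{J_i}$ and
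$$\hat\Gamma(\lambda,\lambda')=\frac kq\sum_{i=1}^qU_i(\lambda)\overline{U_i(\lambda')}.$$

**Lemma A.7.** *Let $n^\eta\le b\le n^{1-\eta}$. There are $c_1>0$ and even functions $R_0,R_1,\dots,R_q\ge0$ on $\mathbb L$ with the following properties. The function $R_0$ is non-random, and $R_i$ depends only on $(\varepsilon_t)_{t\in J_i}$ for $i\ge1$. The sum $R=\sum_{i\ge0}R_i$ satisfies $E\|R\|\to0$ and $E\langle R\rangle\le n^{-c_1}$. Finally, w.h.p.*
$$|\hat\Gamma(\lambda,\lambda')-\Gamma(\lambda,\lambda')|\le R(\lambda)+R(\lambda')\quad\text{for all }\lambda,\lambda'\in\mathbb L .$$

**Proof.** We have $E\hat\Gamma=\Gamma_w$, where $w(s,t)=(k/q)\#\{i:s,t\in J_i\}$. Lemma A.3(ii) applies, since $n^{-1}\sum_t|1-w(t+\tau,t)|\le C(b/n+|\tau|/b)$.

Let $H=\lceil n^{\theta_1}\rceil$ and $L=\lceil q/H\rceil$. Take $\theta_1>0$ so small that $L\ge2b$ and $H\alpha(\lceil L/2\rceil)\le n^{-1-c}$. Put
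$$\chi_i=\mathbf 1\{k\|U_i\|^2>H^{1/4}\},\qquad R_i=(k/q)\chi_i|U_i|^2.$$
By Lemma A.2(ii) and (iii), $\sum_{i\ge1}E\|R_i\|\to0$ and $\sum_{i\ge1}E\langle R_i\rangle\le H^{-\kappa/4}$. The terms of $\hat\Gamma$ with $\chi_i=1$ have total modulus at most $\sum_{i\ge1}(R_i(\lambda)+R_i(\lambda'))$.

Let $\hat\Gamma'$ be the sum of the other terms. Group the indices $i$ into at most $H$ runs of length $L$. Each run contributes a $d\times d$ matrix with entries at most $2H^{-3/4}$, and hence with Euclidean norm at most $2d$. Runs of equal parity depend on observations at least $L/2$ apart.

For each parity, split the centred matrices into martingale differences and conditional expectations. By (K2) and (K1), respectively,
$$E\|\hat\Gamma'-E\hat\Gamma'\|\le CH^{-1/4}\sqrt{\log n}+CHd\,\alpha(\lceil L/2\rceil)\le n^{-2c'}$$
for some $c'>0$. It remains to take $R_0=n^{-c'}+\Delta_w+\sum_{i\ge1}ER_i$. $\square$

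Put $\rho(\lambda,\lambda')=\Gamma(\lambda,\lambda')/(\sigma(\lambda)\sigma(\lambda'))$.

**Lemma A.8.** *Assume SND, and let $h$ be the distance between $\lambda$ and $\lambda'$ on the circle. For large $n$, we have $1-|\rho(\lambda,\lambda')|^2\ge c\min(1,nh)^2$ and $c\le D_n\le C$.*

**Proof.** Applying SND to real and imaginary parts gives
$$\sigma^2(\lambda)(1-|\rho|^2)=\min_zE|S_n(\lambda)-zS_n(\lambda')|^2\ge\frac cn\min_z\sum_{t\in A,\,t\le n}|e^{iht}-z|^2.$$
Pairs of consecutive elements of $A$ show that the right-hand side is at least $ch^2$. This settles the case $h\ge\eta$, for any fixed $\eta>0$.

Let $0<h<\eta$ and $r=\eta\min(1,nh)$. A disc of radius $r$ contains $e^{iht}$ for at most $(Cr/h+1)(nh+2)\le C'\eta n+2$ indices $t\le n$. For small $\eta$ this is less than half of $|A\cap[1,n]|$, so the right-hand side is at least $cr^2$.

The bounds on $D_n$ follow from SND, the positive lower density of $A$ and the summability of $c_\tau$. $\square$

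Let $\xi=(G_1+iG_2)/(\sqrt2\sigma)$, where $G_1,G_2$ are independent copies of $G$. This is a circularly symmetric complex Gaussian process with covariance $\rho$.

**Lemma A.9.** *Assume SND, and let $u\sim\log n$. Let $J$ be an arc with endpoints in $\mathbb L$ and length $\ell/n$, where $\frac12\log^{-1/3}n\le\ell\le2\log^{-1/4}n$. Then, uniformly in $J$,*
$$P\Big(\max_{J\cap\mathbb L}|\xi|^2>u\Big)=(1+o(1))\sqrt u\,e^{-u}\frac n{\sqrt\pi}\int_JD_n(\lambda)\,d\lambda .$$

**Proof.** Use the variable $s=n\lambda$, in which the grid has mesh $h\asymp\log^{-3}n$. By Bernstein's inequality for $\sigma^2$, the first three derivatives of $\xi$ have bounded variances. The $L^2$-distance from $\xi'(s)$ to the complex span of $\xi(s)$ is $D=D_n(s/n)$. In particular, $D$ is Lipschitz in $s$.

Let $\mathcal U$ count the grid steps in $J$ with $|\xi(s)|\le\sqrt u<|\xi(s+h)|$. For one step,
$$\beta:=\big(1-|E\xi(s+h)\overline{\xi(s)}|^2\big)^{1/2}=hD+O(h^2).$$
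Given $|\xi(s)|=r$, the variable $|\xi(s+h)|$ has the law of $|r\sqrt{1-\beta^2}+\beta\zeta|$, where $\zeta$ is standard complex normal.

We may neglect the event $|\zeta|>\log n$. An upcrossing then requires $\sqrt u-\beta\log n\le r\le\sqrt u$. In this range, the last modulus equals $r+\beta\operatorname{Re}\zeta+o(\beta)$, and the density $2re^{-r^2}$ equals $(2+o(1))\sqrt ue^{-u}$. Since $E(\operatorname{Re}\zeta)_+=1/(2\sqrt\pi)$, the step is an upcrossing with probability $(1+o(1))\sqrt ue^{-u}hD/\sqrt\pi$. Thus $E\mathcal U$ has the asserted asymptotics.

The probability in the lemma lies between $E\mathcal U-(\ell/h)P(\mathcal U\ge2)$ and $E\mathcal U+e^{-u}$. As $\ell\sqrt u\to\infty$, it suffices to show that $P(\mathcal U\ge2)\le n^{-1-c}$.

By (5) and Bernstein's inequality, outside an event of probability $n^{-2}$, the process $\xi$ and its first three derivatives are everywhere bounded by $C\sqrt u$. If $\mathcal U\ge2$, then $|\xi|^2$ exceeds $u$ somewhere in $J$ and has an interior local minimum in $J$. At the left endpoint $s_0$ we therefore have
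$$|\xi(s_0)|^2\ge(1-C\ell)u,\qquad(|\xi|^2)''(s_0)\ge-C\ell u. \tag{7}$$
At $s_0$ write $\xi'=a_1\xi+\eta_1$ and $\xi''=a_2\xi+\eta_2$, where $a_1,a_2$ are bounded and $\eta=(\eta_1,\eta_2)$ is independent of $\xi(s_0)$. Differentiating $E|\xi|^2=1$ twice gives $|a_1|^2+\operatorname{Re}a_2=-D^2$. Hence
$$\tfrac12(|\xi|^2)''=-D^2|\xi|^2+O(|\xi||\eta|+|\eta|^2).$$
So (7) forces $|\eta|^2\ge cu$. By independence, the joint probability of this and the first inequality in (7) is at most $Ce^{-(1-C\ell)u-cu}\le n^{-1-c'}$. $\square$

**Proof of Theorem 3.1.** Let $K=\lfloor n^\theta\rfloor$, where $\theta>0$ is any sufficiently small number. Partition $\{1,\dots,n\}$ into consecutive intervals $I_1,I_1',\dots,I_K,I_K'$. Here $|I_j'|=\lfloor n/K^3\rfloor$, and the lengths of the $I_j$ differ by at most one. Put $Z_j=n^{-1/2}Q_{I_j}$ and $B=K^{-\kappa/8}$. Let $\mathcal G_j$ and $\mathcal G_j^+$ be generated by the observations in $I_j$ and in $I_j\cup I_j'\cup I_{j+1}$, respectively, with $I_{K+1}=\emptyset$.

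This array is admissible. Condition (C1) holds because $K^4\alpha(|I_1'|)\le CK^4(K^3/n)^{1/\kappa}$. Condition (C2) follows from Lemma A.2(i) and (ii). Part (iii) of that lemma gives (C3), since
$$\langle e\rangle\le C(KB^2)^{-\kappa}\le CK^{-\kappa/2}B^2. \tag{8}$$
For (C4), use Lemma A.3(ii) with $w(s,t)$ the indicator that $s$ and $t$ lie in a common $I_j$.

By Lemma A.2(i),
$$E\|S_n-Z\|\le Kn^{-1/2}\mu(|I_1'|)\le K^{-1/2}n^{o(1)}.$$
Lemma A.6 with $s=\sigma$, together with (4) and Lemma A.4, gives $T_n\approx T^\circ$. By (4) and Lemma A.4, also $T_n^G\approx T^\circ$. Both assertions follow. $\square$

**Proof of Theorem 3.2.** It suffices to treat $T^\circ$. We begin with (i). Lemma A.8 gives $W_n\asymp n$. Put
$$u=\log W_n+\tfrac12\log\log n+y,\qquad g=\log^{-1/3}n,\qquad\zeta=\exp(-\log^{1/4}n),$$
and $\mathcal R=\{h\in\mathbb L:\Phi(h)>\zeta\}$. Then $e^{-u}\le C/n$, $0\in\mathcal R$ and $|\mathcal R|\le\zeta^{-2}\operatorname{plog}n$.

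Divide $[0,\pi]$ at grid points into alternating long and short cells, with lengths asymptotic to $n^{-1}\log^{-1/4}n$ and $g/n$. Discard the last incomplete cell. Discard also each cell that contains grid points $\lambda,\lambda'$, possibly equal, with $\lambda+\lambda'\in\mathcal R+\mathcal R$. Only $n^{o(1)}$ grid points are lost, which is harmless by Lemma A.4(ii).

Consider the remaining cells of one type, long or short. Let $V^1(\lambda,\phi)$ be $\operatorname{Re}(e^{i\phi}G(\lambda))$ divided by its standard deviation, which is $(1+O(\zeta))\sigma(\lambda)/\sqrt2$. The correlations of this field are
$$(1+O(\zeta))\operatorname{Re}\big\{e^{i(\phi-\phi')}\rho(\lambda,\lambda')+e^{i(\phi+\phi')}\rho(\lambda,-\lambda')\big\}.$$
Let $V^0(\lambda,\phi)=\sqrt2\operatorname{Re}(e^{i\phi}\xi(\lambda))$, using an independent copy of $\xi$ in each cell. Apply (K4) with $x^2=2u$. There are three kinds of pairs.

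First, for pairs in one cell we have $\lambda+\lambda'\notin\mathcal R$, so $|r^1-r^0|\le C\zeta$. They contribute at most $\zeta^{1/2}ne^{-u}\operatorname{plog}n\to0$.

Second, for pairs in different cells with both $\lambda\pm\lambda'\notin\mathcal R$, we have
$$|r^1|\le C\Phi(\lambda-\lambda')+C\Phi(\lambda+\lambda')\le C\zeta.$$
They contribute at most $n^2\langle\Phi\rangle e^{-2u}\operatorname{plog}n\to0$.

Third, for the remaining pairs exactly one of $\lambda\pm\lambda'$ lies in $\mathcal R$, because $2\lambda\notin\mathcal R+\mathcal R$. Both are at distance at least $g/(2n)$ from zero. Lemma A.8 gives $|r^1|\le1-cg^2$. These pairs contribute at most
$$n|\mathcal R|\,e^{-u-c'g^2u}\operatorname{plog}n\le\exp\big(2\log^{1/4}n-c''\log^{1/3}n\big)\operatorname{plog}n\to0.$$

Discretizing the phase and standardizing change $y$ only by $o(1)$. We may therefore compute as if the cells of one type were independent, with exceedance probabilities given by Lemma A.9. These probabilities are uniformly small. Their sum over the short cells tends to zero. Their sum over the long cells is $(1+o(1))W_n\sqrt ue^{-u}\to e^{-y}$. This proves (i).

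For (ii), take $u=\log(n/2)+y$ and let the cells be the single Fourier frequencies. The same three estimates apply. Now $P(|\xi(\lambda)|^2>u)=e^{-u}$, and $(1-e^{-u})^{n/2-o(n)}\to\exp(-e^{-y})$. $\square$

**Proof of Corollary 3.1.** Put $\bar\gamma(\tau)=M_t(\gamma(t+\tau,t))$ and $f(\lambda)=\sum_\tau\bar\gamma(\tau)e^{-i\lambda\tau}$. Summation by parts gives
$$\frac1n\sum_t(t/n)^j\gamma(t+\tau,t)\to\frac{\bar\gamma(\tau)}{j+1},\qquad j=0,1,2.$$
Let $S_n^{(1)}(\lambda)=n^{-1/2}\sum_{t\le n}(t/n)\varepsilon_te^{-i\lambda t}$. By dominated convergence, $\sigma^2$, $ES_n^{(1)}\overline{S_n}$ and $E|S_n^{(1)}|^2$ tend uniformly to $f$, $f/2$ and $f/3$, respectively. Since $f\ge c$, we get $D_n^2\to\frac13-\frac14$ uniformly. Thus $W_n\sim n\sqrt{\pi/12}$. $\square$

**Proof of Theorem 3.3.** Let $\bar U=q^{-1}\sum_iU_i$ and $Z_j^*=U_{i_j}-\bar U$. Since $\sum_iQ_{J_i}=\sum_{l=0}^{b-1}Q_{[1+l,q+l]}$, Lemma A.2(i) gives $E\|\bar U\|\le k^{-1}n^{o(1)}$. Hence w.h.p.
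$$k\|\bar U\|^2\le k^{-1/2}. \tag{9}$$

Put $V_i(\lambda)=n^{-1/2}\sum_{t\in J_i}(m(t)-\hat m(t))e^{-i\lambda t}$. By the Cauchy–Schwarz inequality and assumption (ii),
$$\frac kq\sum_i\|V_i\|^2\le\frac{Cb}n\sum_{t=1}^n(\hat m(t)-m(t))^2=O_P(n^{-\eta}).$$
By (K2), w.h.p.
$$E^*\Big\|S_n^*-\sum_jZ_j^*\Big\|^2\le n^{-c}. \tag{10}$$
The conditional covariance of $\sum Z_j^*$ is $\hat\Gamma(\lambda,\lambda')-k\bar U(\lambda)\overline{\bar U(\lambda')}$. Thus (9), (10) and Lemma A.7 give, w.h.p.,
$$|\hat\sigma_n-\sigma|\le CR+n^{-c}\quad\text{on }\mathbb L. \tag{11}$$
Bernstein's inequality for $\hat\sigma_n^2-\sigma^2$ now yields the uniform consistency of $\hat\sigma_n$.

To treat $\hat T_n$, take the array from the proof of Theorem 3.1, with $\theta<\min(\eta,c_1/3)$. Then $b\le|I_j|$ for large $n$. Therefore
$$\mathcal H_j=\Big\{\lambda:\sum_{i\in I_j\cup I_j',\,i\le q}R_i(\lambda)>K^{-2}\Big\}$$
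is $\mathcal G_j^+$-measurable, and $\sum_jE|\mathcal H_j|\le dK^2n^{-c_1}$. The union of these sets and $\{R_0>n^{-c_1/2}\}$ is thin. Off this union, $R\le K^{-1}+n^{-c_1/2}$. By (11), Lemma A.6 applies with $s=\hat\sigma_n$. As in the proof of Theorem 3.1, we conclude that $\hat T_n\approx T^\circ$.

To treat $T_n^*$, consider the array $(Z_j^*)$ under $P^*$, with $K=k$, $B=k^{-\kappa/8}$ and $\mathcal G_j^+=\mathcal G_j=\sigma(i_j)$. Condition (C1) holds with $\alpha_n=0$. For any function $f$,
$$\sum_jE^*f(Z_j^*)=\frac kq\sum_if(U_i-\bar U).$$
By (9), $\|U_i-\bar U\|>B$ implies $\|U_i\|>B/2$, and the centring contributes at most $2k^{-1/2}\le2k^{-1/4}B^2$ to the sums in (C2) and (C3). These two conditions therefore hold w.h.p. by Lemma A.2, the computation (8) and Markov's inequality. Condition (C4) holds w.h.p. by Lemma A.7 and (9). Given the data, $\hat\sigma_n$ is non-random, and by (11) it satisfies the hypothesis on $s$ in Lemma A.6.

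All these bounds hold with fixed constants and non-random null sequences, on events whose probabilities tend to one. Lemma A.6, (10) and (4) apply along every sequence of samples drawn from these events. Hence
$$\sup_x|P^*(T_n^*\le x)-P(T^\circ\le x)|\xrightarrow{P}0,$$
which gives (2). $\square$

**Proof of Corollary 3.2.** Let $\theta_j=E\hat\theta_j$ and $r=c_0n^{-1/2}\log n$. The usual bound for the Dirichlet kernel gives $\sum_j|\theta_j|\le C\log n\sum_\lambda|a(\lambda)|$. By Theorem 3.1, w.h.p. $\max_j|\hat\theta_j-\theta_j|\le r/2$.

On this event, a retained coefficient has $|\theta_j|\ge r/2$, and a discarded one has $|\theta_j|\le3r/2$. In both cases the squared error is at most $2r|\theta_j|$. By Parseval's identity,
$$\frac1n\sum_{t=1}^n(\hat m(t)-m(t))^2\le Cn^{-1/2}\log^2n.$$
Thus Theorem 3.3 applies with $\eta/2$. $\square$

**Proof of Theorem 3.4.** For $r\ge1$ put
$$L_r=2^{8^r},\quad n_r=\lceil L_r(L_r/\log^2L_r)^{1/\kappa}\rceil,\quad\pi_r=L_r/n_r,\quad A_r=2^{-r}\pi_r^{-1/p}.$$
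Take mutually independent variables as follows: $e_t$ standard normal, $\chi_{r,s}$ Bernoulli with mean $1/n_r$, and $\omega_{r,s},\phi_{r,s}$ uniform on $[0,2\pi)$. Define
$$Y_t=e_t+\sum_rY_t^{(r)},\qquad Y_t^{(r)}=A_r\sum_{t-L_r<s\le t}\chi_{r,s}\cos(\omega_{r,s}(t-s)+\phi_{r,s}).$$
When $\chi_{r,s}=1$, we say that a burst of order $r$ occupies $[s,s+L_r)$.

A binomial moment bound gives $\|Y_t^{(r)}\|_p\le CA_r\pi_r^{1/p}=C2^{-r}$. Each component is strictly stationary, centred, uncorrelated and finitely dependent. So $\{Y_t\}$ is stationary, uncorrelated and SND, and has a finite $p$th moment. The orders $r>r_0$ contribute at most $C4^{-r_0}$ to $E|S_n(\lambda)|^2$. The CLT for finitely dependent sequences therefore gives asymptotic normality at each $\lambda$.

If we delete all bursts that contain both $0$ and $\tau$, then $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge\tau}$ become independent. The deletion changes the series with probability at most $\sum_{L_r>\tau}\pi_r$. Hence $\alpha(\tau)\le C(\tau^{-1}\log^2\tau)^{1/\kappa}$ for large $\tau$.

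With probability at least $c$, exactly one burst of order $r$ meets $[1,n_r]$, it lies inside this interval, and its frequency $\omega$ belongs to $[\pi/4,3\pi/4]$. Its contribution to $S_{n_r}(\omega)$ has squared modulus at least
$$cA_r^2L_r^2/n_r=c4^{-r}\pi_r^\kappa L_r\ge c'2^r\log n_r .$$
The other components are independent of this event and of $\omega$, and contribute $O_P(1)$. $\square$

**Proof of Theorem 4.1.** The series $Y_t=X_tX_{t+\tau}$ is IM, since $\alpha_Y(h)\le\alpha_X(h-\tau)$ for $h>\tau$. Thus Corollary 3.2 applies. The law of $T^\circ$ is continuous, and w.h.p. $z_n$ lies between its quantiles of orders $1-\nu\pm o(1)$. In particular, $z_n^2/\log n\xrightarrow{P}1$. Since $\{m\in\mathcal C_n\}=\{\hat T_n\le z_n\}$ and $\hat T_n\approx T^\circ$, we obtain (a).

If $\lambda$ is at distance more than $n^{-1/2}\log n$ from $\Lambda_\tau$, summing geometric series gives $\sqrt n|E\hat a_n(\lambda,\tau)|\le C/\log n$. So w.h.p. such a $\lambda$ can be significant only if $\hat T_n>z_n-C/\log n$. By Lemma A.4(iii), this has probability at most $\nu+o(1)$. For fixed $\lambda\in\Lambda_\tau$, we have $\hat a_n(\lambda,\tau)\xrightarrow{P}a(\lambda,\tau)\ne0$ and $w_n(\lambda)\xrightarrow{P}0$. This proves (b).

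For (c), note that $m\in\mathcal C_n$ implies $\hat N_n\le|\Lambda_\tau|$. It remains to show that $\hat N_n\ge r$ w.h.p. whenever $\Lambda_\tau$ contains distinct points $\lambda_1,\dots,\lambda_r$.

W.h.p., every $f\in\mathcal C_n$ satisfies
$$\sup_\lambda\Big|\frac1n\sum_{t=1}^n(m(t)-f(t))e^{-i\lambda t}\Big|\le n^{-1/2}\log n .$$
Convolving with a Dirichlet kernel shows that the same sums over any subinterval of $[1,n]$ are $O(n^{-1/2}\log^2n)$.

Suppose that such an $f$ has fewer than $r$ frequencies. Then some polynomial $P(z)=\sum_{j<r}p_jz^j$ with $\sum|p_j|=1$ satisfies $\sum_jp_jf(t+j)=0$ for all $t$. Hence, for each $l$,
$$o(1)=\frac1n\sum_{t=1}^{n-r}\sum_jp_jm(t+j)e^{-i\lambda_lt}=P(e^{i\lambda_l})a(\lambda_l,\tau)+o(1),$$
uniformly in $P$. But $\max_l|P(e^{i\lambda_l})|\ge c$, because the Vandermonde matrix of the points $e^{i\lambda_l}$ is invertible. This is a contradiction for large $n$. $\square$
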